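# Exact completeness of bond markets: a second fundamental theorem and its sharp range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study exact replication in markets with infinitely many assets, on an arbitrary filtration and with arbitrary jumps. Under a geometric condition on the set of price curves, a market is complete if and only if its martingale measure is unique and its filtration has finite multiplicity. Every claim can then be hedged with finitely many assets at each instant. The condition is optimal: every closed bounded convex set violating it carries a complete market driven by infinitely many Brownian motions. For bond markets with measure-valued portfolios, the dividing line is $L\sqrt{\log L}$ integrability of the forward curve. We also give a Lévy Ho–Lee model with infinitely many jump sizes that is complete exactly when a Müntz series converges.

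## 1. Introduction

With finitely many assets, a market is complete if and only if its martingale measure is unique [HP, JY]. A bond market has infinitely many assets, and this equivalence fails. The main known results are as follows.

* Björk, Di Masi, Kabanov and Runggaldier [BKR, BDKR] showed that in jump-diffusion models uniqueness is equivalent to *approximate* completeness. Under regularity assumptions on the coefficients, an infinite mark space rules out exact completeness.
* Taflin [T1] and Barski, Jakubowski and Zabczyk [BJZ] proved incompleteness for infinitely many Brownian factors with Hilbert–Schmidt volatility in a Sobolev space. See also [DP1].
* In Lévy models the martingale measure is often unique [EJR]. Barski and Zabczyk [BZ] proved completeness for nondegenerate models whose Lévy measure has finite support. They proved incompleteness when it has a nonzero concentration point and the jump coefficient is differentiable, and gave partial results for infinite discrete support. See also [B].
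* Completeness can be restored by allowing generalized integrands [DP2, K]. These need not be portfolios, and their risky part can have infinite value [T2].

These results suggest a principle: *a market is complete exactly when the martingale measure is unique and there are finitely many sources of risk at each instant.* The incompleteness results above each require a particular noise and hypotheses on its coefficients.

We prove the principle with no model for the noise (Theorem A) and characterize the state spaces on which it holds (Theorem B). We then compute the threshold for forward curves (Theorem C) and return to the Lévy model of [BZ] (Theorem D).

## 2. Setting and results

Let $(\Omega,\mathcal F_1,(\mathcal F_t)_{t\le1},Q)$ satisfy the usual conditions, with $\mathcal F_0$ trivial. "Locally" refers to increasing stopping times $\tau_n$ with $Q(\tau_n=1)\to1$. We use standard stochastic calculus as in [JS].

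Let $E$ be an infinite-dimensional separable Banach space. The *assets* are linearly independent functionals $\pi_1,\pi_2,\ldots\in E^*$ whose span $\mathcal L$ is norming:
$$\|x\|=\sup\{\pi(x):\pi\in\mathcal L,\ \|\pi\|\le1\}.$$
A *market* is an adapted càdlàg $E$-valued process $S$ of discounted prices such that each $S^i=\pi_i(S)$ is a local martingale. We call $Q$ *unique* if no other equivalent probability has this property.

For bonds, $E=C[0,\bar T]$ and the assets are the evaluations at a countable dense set $J$ of maturities. Then $E^*$ is the space of measure-valued portfolios, and it contains $\ell^1(J)$.

### Replication

An *elementary strategy* is a finite sum $H=\sum h^i\pi_i$ with bounded predictable $h^i$. Its gain is $H\cdot S=\sum h^i\cdot S^i$.

A process $G$ is a *gain* if there are elementary strategies $H^n$ and an $E^*$-valued process $\varphi$ such that

* $H^n_t(\omega)\to\varphi_t(\omega)$ weak\* for every $(\omega,t)$, and
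* $H^n\cdot S\to G$ in the semimartingale topology.

This is the approximation procedure of [DP2], restricted to portfolios in $E^*$. By uniform boundedness, $\sup_n\|H^n_t(\omega)\|<\infty$.

The market is *$L^p$-complete* if $\mathbb E[\xi|\mathcal F_t]-\mathbb E\xi$ is a gain for every $\xi\in L^p(Q)$. Thus hedges have martingale wealth, as in [BZ]. *Complete* means $L^\infty$-complete.

**Remark 1.** The usual integrals are gains. Suppose $dS=\sigma\,dW+\int g\,d(\mu-F_t\,dt)$, where $\sigma_t:\ell^2\to E$ is compact and $\int(\|g_t\|^2\wedge\|g_t\|)\,dF_t<\infty$. Let $\varphi$ be weak\*-predictable, and suppose that
$$G=(\sigma^*\varphi)\cdot W+\varphi(g)*(\mu-F_t\,dt)$$
is defined. Let $\Gamma_n$ be the set where $\|\varphi\|$, $\|\sigma\|$ and the preceding $F_t$-integral are at most $n$.

The unit ball of $\mathcal L$ is weak\*-dense in the compact metrizable unit ball of $E^*$. So on $\Gamma_n$ we can approximate $\varphi$, uniformly in a weak\* metric, by finitely-valued elementary strategies of norm at most $\|\varphi\|+1$. Their gains converge to $1_{\Gamma_n}\cdot G$ by dominated convergence. A diagonal choice shows that $G$ is a gain.

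### Multiplicity

The filtration has *finite multiplicity* if there is no infinite sequence of square-integrable martingales $N^k$ with
$$\langle N^j,N^k\rangle=\delta_{jk}B,\qquad B\not\equiv0.$$
This is a local form of the multiplicity of Davis and Varaiya [DV], whose role in dynamic spanning goes back to [DH]. The number of risk factors may depend on $(\omega,t)$ and need not be bounded. Finite multiplicity fails for infinitely many independent Brownian motions, and for a Lévy process whose Lévy measure has infinite support.

### Tame sets

A *dyadic martingale* is a finite sequence
$$X_j=X_{j-1}+\varepsilon_jv_j,\qquad v_j=v_j(\varepsilon_1,\ldots,\varepsilon_{j-1}),$$
where $X_0$ is deterministic and the $\varepsilon_j$ are independent fair signs. Its *energy* is $\mathcal E=\sum_j\|v_j\|^2$. A bounded convex set $K\subset E$ is *tame* if
$$V(K):=\sup\{\mathbb E\,\mathcal E:\ X\text{ is a dyadic martingale in }K\}<\infty .$$
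This is a version for sets of Pisier's martingale cotype 2 [P]. For closed symmetric $K$, write $|x|_K=\inf\{r>0:x\in rK\}\in[0,\infty]$.

### Main results

**Theorem A.** *Let $K$ be closed, symmetric and tame, and let $1\le p\le\infty$. Suppose that $\sup_{s\le t}|S_s|_K$ is locally in $L^p$. The following are equivalent.*

1. *The market is $L^p$-complete.*
2. *$Q$ is unique and the filtration has finite multiplicity.*
3. *There is a finite predictable integer $n_t$ such that every local martingale $M$ is replicated by a predictable portfolio $\varphi_t=\sum_{i\le n_t}h^i_t\pi_i$. Precisely,*
$$1_\Gamma\cdot M=(1_\Gamma\varphi)\cdot S\tag{1}$$
*for every predictable set $\Gamma$ on which $n$ and $\max_{i\le n}|h^i|$ are bounded.*

**Theorem B.** *Let $K$ be closed, bounded, convex and not tame. On the filtration of independent Brownian motions $W^1,W^2,\ldots$ there is a continuous $K$-valued market*
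$$S=S_0+\sum_i\int\sigma^i\,dW^i,\qquad\sigma^i_t\in E,$$
*that is $L^1$-complete. The local martingale $\sum_i\int h^i\,dW^i$ is the gain of a portfolio $\varphi$ with $\varphi_t(\sigma^i_t)=h^i_t$ for all $i$. Each $\varphi_t$ is an absolutely convergent series of finite portfolios.*

Every tame set lies in a closed symmetric tame set, by Lemma 2(b) below. The two theorems therefore give a characterization.

**Corollary.** *For a closed bounded convex set $K\subset E$, the equivalence*
$$\text{complete}\iff\text{unique martingale measure and finite multiplicity}$$
*holds for all $K$-valued markets if and only if $K$ is tame.*

For bonds, write $S_t(T)=\exp(-\int_0^Tf(t,u)\,du)$, where $f$ is the forward rate and $f(t,u)=f(u,u)$ for $u\le t$.

**Theorem C.** *Let $E=C[0,\bar T]$.*

*(a) Put*
$$\rho_t=\int_0^{\bar T}|f(t,u)|\sqrt{\log(e+|f(t,u)|)}\,du.$$
*The equivalences of Theorem A hold if $\sup_{s\le t}\|S_s\|(1+\rho_s)$ is locally in $L^p$. They hold for all $p$ if $\rho$ is locally bounded, or if $S$ is continuous and $\sup_t\rho_t<\infty$ a.s.*

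*(b) Let $\Theta$ be convex and increasing on $[0,\infty)$, with $\Theta(0)=0$ and*
$$\liminf_{u\to\infty}\frac{\Theta(u)}{u\sqrt{\log u}}=0.$$
*There is a continuous bond market with $\bar T=2$, on the filtration of infinitely many Brownian motions, with the following properties:*

* *$f\ge0$ and $\int_0^2\Theta(f(t,u))\,du\le1$ for all $t$;*
* *every bond price has a volatility vector of $\ell^2$-norm at most $1$;*
* *every local martingale $\int\langle h,dW\rangle$ is the gain of an $\ell^1(J)$-valued portfolio with $\|\varphi_t\|\le4|h_t|_{\ell^2}$.*

*In particular, this market is $L^1$-complete.*

Finally, consider the model of [BZ], with $\bar T=1$:
$$df(t,T)=\alpha(t,T)\,dt+\sigma(t,T)\,dW_t+\int\gamma(t,x,T)\,\mu(dt,dx).$$
Here $W$ and $\mu$ are the Brownian part and jump measure of a real Lévy process that generates the filtration, and $\nu$ is its Lévy measure. The coefficients vanish for $T<t$. The integrals $\iint|\alpha|$, $\iint\sigma^2$ and $\iiint|\gamma|\,d\nu\,dT\,dt$ are a.s. finite.

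**Theorem D.** *(a) Suppose this market is complete, in our sense or that of [BZ]. Then for a.e. $(\omega,t)$ and every $R$, the restriction of $\nu$ to $\{x:\|\gamma(t,x,\cdot)\|_{L^1}\le R\}$ is carried by a finite set. If the forward rates are nonnegative, $\nu$ has finite support.*

*(b) Let $\Lambda$ be an infinite set of positive integers, and let $Z$ be compound Poisson with $\nu=\sum_{\lambda\in\Lambda}e^{-\lambda^2}\delta_\lambda$. Consider the Ho–Lee model $df(t,T)=\alpha(t,T)\,dt-dZ_t$ for $t\le T\le1$, with the martingale drift and a bounded initial curve. It is complete if and only if $\sum_{\lambda\in\Lambda}1/\lambda<\infty$. It is not $L^p$-complete for any $p<\infty$.*

Part (a) contains the concentration-point theorem of [BZ]. It needs no differentiability and allows concentration at $0$. Part (b) shows that, for $p=\infty$, local boundedness in Theorem A cannot be replaced by finiteness of all moments.

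## 3. Tame sets

Say that $K$ has the *two-averages property* if for every $\delta>0$ there is an $n$ with the following property. For any $b_1,\ldots,b_n\in K$ there are disjoint nonempty index sets $I,I'$ such that $\|b_I-b_{I'}\|\le\delta$, where $b_I$ denotes the average over $I$.

**Lemma 2.** *Let $K$ be bounded and convex.*

*(a) $K$ is tame if and only if there is a bounded $\Phi:K\to\mathbb R$ with*
$$\tfrac12\big(\Phi(x+v)+\Phi(x-v)\big)\ge\Phi(x)+\|v\|^2\qquad(x\pm v\in K).\tag{2}$$
*One can take $0\le\Phi\le V(K)$.*

*(b) Sums, scalar multiples and closures of tame sets are tame. Every tame set lies in a closed symmetric tame set.*

*(c) Tame sets have the two-averages property.*

*(d) If $K$ is not tame, then for every $R$ some dyadic martingale in $K$ has $\mathbb P(\mathcal E\ge R)>1/2$.*

*(e) If $K$ is not tame and $\Pi:E\to\mathbb R^r$ is bounded and linear, then some slice $K\cap\{\Pi=b\}$ is not tame.*

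*Proof.* (a) This is the Bellman-function argument of [P]; see also [SST]. Summing (2) along a martingale bounds $\mathbb E\,\mathcal E$ by the oscillation of $\Phi$. Conversely, let $u(x)$ be the supremum of $\mathbb E\,\mathcal E$ over martingales in $K$ starting at $x$. Concatenation gives
$$u(x)\ge\|v\|^2+\tfrac12\big(u(x+v)+u(x-v)\big).$$
Take $\Phi=V(K)-u$.

(b) A dyadic martingale depends linearly on its terminal values, and these may be arbitrary points of the convex set. Decomposing, scaling or approximating them proves the first statement. For the second, take the closure of $K-K+[-1,1]x_0$ with $x_0\in K$.

(c) Regard $2^k$ given points as terminal values. Some step satisfies $\|v\|^2\le V(K)/k$, and $2v$ is a difference of averages over disjoint sets.

(d) Suppose $\mathbb P(\mathcal E\ge R)\le1/2$ always. Let $V_n<\infty$ be the supremum of $\mathbb E\,\mathcal E$ over martingales with at most $n$ steps. Stopping when the accumulated energy first reaches $R$ gives
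$$V_n\le R+(\operatorname{diam}K)^2+V_n/2.$$
Hence $K$ is tame.

(e) Choose $z_0,\ldots,z_d\in K$ whose images form an affine basis of the affine hull of $\Pi K$. Let $b$ be the barycentre of these images. Let $U$ be the affine map on that hull with $U\Pi z_j=z_j$. Then $\Pi U$ is the identity, and $U$ maps a relative neighbourhood of $b$ into $K$.

For small $\epsilon>0$, the affine map
$$Tx=\epsilon x+(1-\epsilon)\,U\Big(b-\frac{\epsilon}{1-\epsilon}(\Pi x-b)\Big)$$
therefore sends $K$ into $K_b=K\cap\{\Pi=b\}$. Moreover, $\epsilon\|x-y\|\le\|Tx-Ty\|+C|\Pi x-\Pi y|$ for a constant $C$. Hence
$$\epsilon^2V(K)\le2V(K_b)+2C^2V(\Pi K).$$
The last term is finite by (a) with $\Phi=|\cdot|^2$. So $V(K_b)=\infty$. ∎

**Examples.** By (a), a ball of any Hilbert space continuously embedded in $E$ is tame. In particular, Theorem A covers every locally bounded Hilbert-valued market, and so contains the theorem of [BJZ].

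In $C[0,1]$, the unit ball of the Hölder space $C^\alpha$ is tame exactly when $\alpha>1/2$. For such $\alpha$ it is bounded in $H^s$ with $1/2<s<\alpha$. For $\alpha\le1/2$, add the Schauder tents of width $2^{-j}$ and height $2^{-j/2}$ one at a time with random signs. The sums are bounded in $C^{1/2}$, and each level $j$ contributes energy $1$.

## 4. An energy bound

Let $\mu$ be the jump measure of $S$ on $[0,1]\times(E\setminus\{0\})$. Choose a predictable increasing process $A$, with $A_0=0$, such that
$$\langle S^{i,c},S^{j,c}\rangle=c^{ij}\cdot A$$
and $\mu$ has compensator $\mu^{\mathrm p}=F_t(dx)\,dA_t$. Replacing $A$ by $(1+A)^{-2}\cdot A$, we assume $A_1\le1$. "A.e." refers to the finite measure $m=dQ\,dA$ on the predictable $\sigma$-field.

**Lemma 3.** *Let $M^1,M^2,\ldots$ be locally square-integrable martingales with $\langle M^i,M^j\rangle=a^{ij}\cdot A$, and let $D=\{\operatorname{rank}a=\infty\}$. There are square-integrable martingales $N^k$ with*
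$$\langle N^j,N^k\rangle=\delta_{jk}1_D\cdot A.\tag{3}$$
*They are continuous if the $M^i$ are.*

*Proof.* Pointwise Gram–Schmidt orthogonalization gives predictable finitely supported vectors $w^k$ with $a(w^j,w^k)=\delta_{jk}1_D$. Integrate $w^k$ against $(M^i)$ on the set where its support lies in $\{1,\ldots,n\}$ and its entries are bounded by $n$. These integrals converge in $\mathcal H^2$ to the required $N^k$. ∎

Suppose the $N^k$ are continuous and satisfy (3) for some predictable set $D$, possibly empty. Define $\sigma^k(\pi)$, linearly in $\pi\in\mathcal L$, by $\langle\pi(S)^c,N^k\rangle=\sigma^k(\pi)\cdot A$. Put
$$s^k=\sup\{|\sigma^k(\pi)|:\pi\in\mathcal L,\ \|\pi\|\le1\}.$$
This is predictable, since rational combinations of the assets suffice.

**Lemma 4.** *Under the hypothesis of Theorem A,*
$$\int_0^1\sum_k(s^k_t)^2\,dA_t+\sum_{t\le1}\|\Delta S_t\|^2<\infty\quad\text{a.s.}$$

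*Proof.* Choose a stopping time $\tau_0$ with $\mathbb E\sup_{t\le\tau_0}|S_t|_K<\infty$. Replace $K$ by a large multiple, so that $|S_0|_K<1/4$, and set
$$\tau=\tau_0\wedge\inf\{t:S_t\notin K/4\}.$$
We can make $Q(\tau=1)$ arbitrarily close to $1$, so it suffices to work up to $\tau$. Let $V=V(K)$ and take $0\le\Phi\le V$ satisfying (2).

*Finite-dimensional reduction.* Fix $r$. Put $\Pi=(\pi_1,\ldots,\pi_r)$, $C=\Pi K$, $Y=\Pi S$, and
$$q(y)=\sup\Big\{\sum_{i\le r}a_iy_i:\ \Big\|\sum_{i\le r}a_i\pi_i\Big\|\le1\Big\}.$$
Let $y^k=(\sigma^k(\pi_i))_{i\le r}$. As $r\to\infty$, we have $q(\Pi x)\uparrow\|x\|$ and $q(y^k)\uparrow s^k$.

We work in the linear span of $C$. It contains the values of $Y$, and $C$ is a neighbourhood of $0$ in it. The function
$$\Phi_r(y)=\inf\{\Phi(x):x\in K,\ \Pi x=y\}$$
satisfies (2) on $C$ with $q$ in place of the norm, as one sees by lifting the two endpoints. Being bounded and midpoint convex, it is continuous in the interior of $C$.

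Convolve $\Phi_r$ with a smooth probability density supported in $C/4$. On the interior of $3C/4$ we obtain a smooth function $\Psi$ with
$$0\le\Psi\le V,\qquad\Psi''(y)(w,w)\ge2q(w)^2.$$
For $y,w\in C/4$, convexity gives $\Psi'(y)w\le\Psi(y+w)-\Psi(y)\le V$. Therefore
$$|\Psi'(y)\Pi x|\le4V|x|_K\qquad(y\in C/4,\ |x|_K<\infty).\tag{4}$$

*Itô's formula.* Apply Itô's formula to $Y$ stopped just before $\tau$, which stays in $C/4$. Adding the linear term of the last jump to both sides gives
$$
\begin{aligned}
\Psi(Y_{\tau-})-\Psi(Y_0)+\Psi'(Y_{\tau-})\Delta Y_\tau
={}&\int_0^\tau\Psi'(Y_-)\,dY+\frac12\int_0^\tau\operatorname{tr}\big(\Psi''(Y_-)c^{(r)}\big)\,dA\\
&+\sum_{t<\tau}\big(\Psi(Y_t)-\Psi(Y_{t-})-\Psi'(Y_{t-})\Delta Y_t\big),
\end{aligned}
$$
where $c^{(r)}=(c^{ij})_{i,j\le r}$.

The stochastic integral has mean zero, because $Y^\tau\in\mathcal H^1$ and the integrand is bounded. Bessel's inequality gives $c^{(r)}\ge\sum_ky^k\otimes y^k$ as quadratic forms. In particular, the $y^k$ lie in the span of $C$. Each term of the last sum is at least $q(\Delta Y_t)^2$. Using (4), we get
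$$\mathbb E\Big[\int_0^\tau\sum_kq(y^k)^2\,dA+\sum_{t<\tau}q(\Delta Y_t)^2\Big]\le V+4V\,\mathbb E|\Delta S_\tau|_K .$$
The right side is finite and independent of $r$. Let $r\to\infty$. The jump at $\tau$ adds one finite term. ∎

## 5. The jumps of a complete market

For use in Theorem D we allow general marks. In this section, $\mu$ is an integer-valued random measure with a Polish mark space $U$ and compensator $\mu^{\mathrm p}=F_t(du)\,dA_t$, where $A_1\le1$. We assume that $\Delta S_t=g_t(u)$ at every point $(t,u)$ of $\mu$, for a predictable $E$-valued function $g$.

**Lemma 5.** *Suppose the market is $L^p$-complete.*

*(a) Let $\psi$ be predictable. Assume either that $\psi_t\in L^2(F_t)\cap L^\infty(F_t)$ a.e., or that $\psi_t\in L^1(F_t)\cap L^p(F_t)$ a.e. Then for a.e. $(\omega,t)$ there is $\varphi\in E^*$ with*
$$\psi_t(u)-\hat\psi_t=\varphi(g_t(u))\quad\text{for $F_t$-a.e. }u.\tag{5}$$
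*Here $\hat\psi_t=\Delta A_t\int\psi_t\,dF_t$, read as $0$ if $\Delta A_t=0$.*

*(b) If $\int(\|g_t\|^2\wedge1)\,dF_t<\infty$ a.e., then $F_t(U)<\infty$ a.e.*

*(c) Suppose in addition that $K$ is closed, bounded, convex and has the two-averages property. Then a.e. the restriction of $F_t$ to $\{g_t\in K\}$ is carried by a finite set.*

*Proof.* (a) After multiplying $\psi$ by a strictly positive predictable process, both relevant norms are at most $1$. Then $M=\psi*(\mu-\mu^{\mathrm p})$ is a local martingale whose running supremum is locally in $L^p$. Hence $M$, suitably stopped, is a gain.

Along a subsequence, the approximating elementary gains converge uniformly a.s. Thus $\Delta M_t=\varphi_t(\Delta S_t)$ up to the stopping time. On this stochastic interval, the predictable set of $(\omega,t,u)$ where (5) fails contains no point of $\mu$. It is therefore null for the compensator.

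(b) If $\Delta A_t>0$, then $F_t(U)\le1/\Delta A_t$. We may thus work on $\{\Delta A=0\}$. By predictable $\sigma$-finiteness there is a strictly positive bounded $\psi$ in $L^2(F_t)$. Equation (5) shows that $g_t\ne0$ $F_t$-a.e.

Choose predictable $\epsilon_j\in(0,2^{-j}]$ with $\int_{\{\|g\|\le\epsilon_j\}}\|g\|^2\,dF\le4^{-j}$, and put
$$\psi=\|g\|\sum_{j\ge1}1_{\{\|g\|\le\epsilon_j\}}.$$
Its $L^2$ and $L^\infty$ norms are at most $1$, and $\psi/\|g\|\to\infty$ as $\|g\|\to0$. But (5) gives $\psi\le\|\varphi\|\,\|g\|$. So $\|g_t\|$ is $F_t$-essentially bounded away from zero, and $F_t(U)<\infty$.

(c) Let $F'$ be the restricted measure, and let $\mathcal U$ be the algebra generated by a countable base of $U$. Call $C\in\mathcal U$ *rich* at $(\omega,t)$ if $F'_t|_C$ is not carried by a finite set. Equivalently, $C$ contains arbitrarily many disjoint members of $\mathcal U$ of positive $F'_t$-measure. This is a predictable condition. Suppose $D=\{U\text{ is rich}\}$ is not null.

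A rich set can be split into two members of $\mathcal U$ of positive measure, and at least one of them is rich. Repeat this splitting, always making the first possible choice in a fixed enumeration. Intersecting with $\{g_t\in K\}$, we obtain on $D$ predictably chosen disjoint sets
$$B_1,B_2,\ldots\subset\{g_t\in K\},\qquad0<F_t(B_i)<\infty.$$
Their barycentres $b_i=F_t(B_i)^{-1}\int_{B_i}g_t\,dF_t$ lie in $K$.

Divide $\mathbb N$ into deterministic finite blocks, with block $j$ long enough for the two-averages property with $\delta=1/j$. In block $j$ choose the first pair $I_j,I'_j$ of disjoint nonempty sets with $\|b_{I_j}-b_{I'_j}\|\le1/j$. Apply (a) to
$$\psi=1_D\sum_j\sum_{i\in I_j}1_{B_i}.$$
Average (5) over each $B_i$, and then over $I_j$ and $I'_j$. On subtracting, $\hat\psi$ cancels and we obtain
$$1=\varphi(b_{I_j}-b_{I'_j})\le\|\varphi\|/j\qquad\text{for every }j.$$
This is impossible. ∎

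The last step is an averaged form of the moment-problem test used in [BZ].

## 6. Proof of Theorem A

We return to the jump measure of $S$, so that $g_t(x)=x$. Let $\mathcal C$ be the closure of the elementary gains in the semimartingale topology. Consider two conditions:

* **(F)** A.e., $c_t$ has finite rank and $F_t$ is carried by a finite set.
* **(R)** $\mathcal C$ contains all local martingales starting at $0$.

**Step 1: statement 1 implies (F).**

*The continuous part.* Suppose $D=\{\operatorname{rank}c=\infty\}$ is not null, and take continuous $N^k$ from Lemma 3. By Lemma 4, $s^k\to0$ a.e. Since $m$ is finite, there is a subsequence with $2^js^{k_j}\to0$ a.e.

Put $M=\sum_j2^{-j}N^{k_j}$. Stop it at the time $\tau$ when $|M|$ reaches a level so high that $D'=D\cap[0,\tau]$ is not null. The bounded martingale $M^\tau$ is a gain, with approximating strategies $H^n$.

Convergence in the semimartingale topology gives $[H^n\cdot S-M^\tau]_1\to0$ in probability. By the Kunita–Watanabe inequality,
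$$\int_0^1\big|\sigma^{k_j}(H^n)-2^{-j}1_{D'}\big|\,dA\to0\quad\text{in probability}.$$
Hence $1\le2^js^{k_j}\sup_n\|H^n\|$ a.e. on $D'$, for every $j$. Letting $j\to\infty$ gives a contradiction.

*The jumps.* By Lemma 4, the increasing process $\sum_{s\le t}(\|\Delta S_s\|^2\wedge1)$ is finite. It has bounded jumps, so it is locally integrable. Thus $\int(\|x\|^2\wedge1)\,F_t(dx)<\infty$ a.e.

By Lemmas 2(c) and 5, a.e. the measure $F_t$ is finite, and its restriction to each $RK$, $R\in\mathbb N$, is carried by a finite set. It remains to show that $|x|_K$ is $F_t$-essentially bounded. For $p=\infty$ this follows from the hypothesis.

Let $p<\infty$. Only finitely many jumps occur on $\Gamma=\{F_t(E)\le k\}$. The process $\sum_{s\le t}1_\Gamma|\Delta S_s|_K^p$ is therefore finite, and the supremum of its jumps is locally integrable. So the process is locally integrable. Letting $k\to\infty$, we find $\int|x|_K^p\,F_t(dx)<\infty$ a.e.

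Choose predictable $R_j$ such that $|x|_K1_{\{|x|_K>R_j\}}$ has $L^p(F_t)$-norm at most $2^{-j}$. Lemma 5(a) applies to
$$\psi(x)=|x|_K\sum_j1_{\{|x|_K>R_j\}}.$$
Since $K$ is bounded, it gives $\psi(x)\le|\hat\psi|+C\|\varphi\|\,|x|_K$. But $\psi(x)/|x|_K\to\infty$ as $|x|_K\to\infty$. Hence $|x|_K$ is essentially bounded.

**Step 2: statement 2 implies (F).**

By Lemma 3, $c$ has finite rank a.e. Next apply Lemma 3 to the countably many martingales $1_B*(\mu-\mu^{\mathrm p})$, where $B\in\mathcal U$ has positive distance from $0$. Their bracket densities are
$$F_t(B\cap B')-\Delta A_t\,F_t(B)F_t(B').$$
If $F_t$ is not carried by a finite set, the first term is a matrix of infinite rank. The second has rank at most one. Finite multiplicity therefore forces (F).

**Step 3: each of statements 1 and 2 implies (R).**

Let $\mathcal H^1_0$ be the $\mathcal H^1$ martingales starting at $0$. Local martingales are locally in $\mathcal H^1$, and convergence in $\mathcal H^1$ implies convergence in the semimartingale topology. So it suffices to prove $\mathcal H^1_0\subset\mathcal C$. Under statement 1 this holds because bounded martingales are dense in $\mathcal H^1_0$.

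Under statement 2 we use the argument of [JY]. Suppose the elementary gains lying in $\mathcal H^1_0$ are not dense there. By $\mathcal H^1$–BMO duality, a nonzero BMO martingale $N$ with $N_0=0$ annihilates them. This space of gains is stable under stopping, so every $[S^i,N]$ is a local martingale.

Since $N$ has bounded jumps, we may stop and rescale it so that $N\not\equiv0$ and $|N|\le1/2$. Then $(1+N_1)Q$ is a second equivalent local martingale measure, contrary to uniqueness.

**Step 4: (F) and (R) imply statement 3.**

Put $a^{ij}=c^{ij}+\int\pi_i(x)\pi_j(x)\,F(dx)$. By (F), this matrix has finite entries and finite rank a.e. Set it equal to zero on the exceptional set. For elementary $H$,
$$\mathbb E[H\cdot S]_1=\mathbb E\int_0^1a(H,H)\,dA.\tag{6}$$
Let $n_t$ be the least $r\ge1$ for which the leading $r\times r$ block has the rank of $a_t$, and put $D_r=\{n=r\}$. Let $\mathcal I_r$ be the space of vector stochastic integrals with respect to $(S^1,\ldots,S^r)$. By Mémin's theorem [M], $\mathcal I_r$ is closed in the semimartingale topology.

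For each $i$ there are predictable $\beta_1,\ldots,\beta_r$ such that $\pi_i-\sum_{j\le r}\beta_j\pi_j$ lies in the kernel of $a$ on $D_r$. Apply (6) on subsets where $\beta$ is bounded, and pass to the limit. This gives $1_{D_r}\cdot S^i\in\mathcal I_r$. It follows that $1_{D_r}\cdot G\in\mathcal I_r$ for all $G\in\mathcal C$.

By (R), $1_{D_r}\cdot M\in\mathcal I_r$ for every local martingale $M$. Pasting the integrands over the disjoint sets $D_r$ gives (1).

**Step 5: statement 3 implies statements 1 and 2.**

Letting the sets $\Gamma$ in (1) increase to $\Omega\times[0,1]$ shows that $M-M_0$ is a gain. This proves statement 1.

Let $Q'$ be an equivalent local martingale measure, and let $M$ be a bounded $Q$-martingale. By (1), $M$ is a $\sigma$-martingale under $Q'$. Being bounded, it is a $Q'$-martingale. Thus $\mathbb E_{Q'}M_1=\mathbb E_QM_1$, and $Q'=Q$.

Finally, suppose $\langle N^j,N^k\rangle=\delta_{jk}B$ for all $j,k$, and let $\varphi^k$ replicate $N^k$. Let $\Gamma\subset\{n\le r\}$ be a predictable set on which $\varphi^1,\ldots,\varphi^{r+1}$ have bounded coefficients. On $\Gamma$ choose a predictable unit vector $w\in\mathbb R^{r+1}$ with $\sum_kw_k\varphi^k=0$.

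By (1), $\sum_k(1_\Gamma w_k)\cdot N^k=0$. The bracket of this martingale is $1_\Gamma\cdot B$. Countably many such sets cover $\Omega\times[0,1]$, so $B=0$. ∎

## 7. Proof of Theorem B

We first construct martingales of very large energy that can be traded separately, in the spirit of Mazur's construction of basic sequences. We then run them at high speed.

### Separated martingales

We construct dyadic martingales $X^k$ in $K$ and numbers $a_k>0$. Let $\mathcal V_k$ be the finite set of nonzero values of the steps of $X^k$. For $v\in\mathcal V_k$ we also construct $\xi_{k,v}\in\mathcal L$. The requirements are
$$\mathbb P\big(\mathcal E(X^k)\ge a_k^2\big)>\tfrac12,\qquad
\xi_{k,v}(v)=\|v\|,\qquad
\xi_{k,v}|_{\mathcal V_j}=0\quad(j\ne k),\tag{7}$$
together with $\|\xi_{k,v}\|\le4^{-k}a_k$.

Suppose the first $k-1$ stages are complete. Let $x_1,\ldots,x_d$ be a basis of the span of all earlier steps. Since $\mathcal L$ separates points, there are $\chi_1,\ldots,\chi_d\in\mathcal L$ with $\chi_i(x_j)=\delta_{ij}$. Set
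$$a_k=2\cdot4^k\Big(1+\sum_i\|x_i\|\,\|\chi_i\|\Big).$$
By Lemma 2(e) and (d), there is a martingale $X^k$ with the required energy whose steps are annihilated by all the $\chi_i$ and all the earlier $\xi_{j,v}$.

For $v\in\mathcal V_k$ choose $\pi\in\mathcal L$ with $\pi(v)=\|v\|$ and $\|\pi\|\le2$. Then
$$\xi_{k,v}=\pi-\sum_i\pi(x_i)\chi_i$$
has all the required properties.

### Brownian embedding

Given a Brownian motion $B$, we run $X^k$ as follows. A step $v\ne0$ that starts at time $s$ from the point $x$ follows
$$x+a_k(B_t-B_s)\frac v{\|v\|}$$
until it reaches $x+v$ or $x-v$. The endpoint determines the sign, and the next step begins. A zero step takes no time. At such a step we follow the branch with the larger conditional probability of $\{\mathcal E\ge a_k^2\}$. The resulting continuous martingale stays in $K$.

The duration of the run is
$$\zeta_k=a_k^{-2}\sum_j\|v_j\|^2\theta_j.$$
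Here the $\theta_j$ are independent copies of the Brownian exit time from $(-1,1)$, and they are independent of the signs. We have $\mathbb E\theta_j=1$ and $\mathbb E\theta_j^2=5/3$. The Paley–Zygmund inequality, applied conditionally on the signs, gives
$$\mathbb P(\zeta_k\ge\tfrac12)\ge\tfrac12\cdot\tfrac14\cdot\tfrac35.\tag{8}$$

Partition $\mathbb N$ into infinite sets $\mathbb N_1,\mathbb N_2,\ldots$. For each $i$, run the martingales $X^k$, $k\in\mathbb N_i$, one after another, using $W^i$ on $[0,\infty)$. Their durations are independent, so by (8) they have infinite sum a.s. Thus finitely many runs cover $(0,1]$. At each time $t\in(0,1]$ exactly one index $k=k(i,t)\in\mathbb N_i$ is running, with current step $v=v(i,t)$. These are predictable if we use left-open time intervals.

Let $Y^k$ be the $k$th run, held constant before its start and after its end. Define
$$S=\sum_{k\ge1}2^{-k}Y^k .$$
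The series converges uniformly, so $S$ is a continuous $K$-valued martingale. With $k=k(i,t)$ and $v=v(i,t)$, put
$$\sigma^i_t=2^{-k}a_k\frac v{\|v\|},\qquad\eta^i_t=2^ka_k^{-1}\xi_{k,v}.\tag{9}$$
Then $S=S_0+\sum_i\int\sigma^i\,dW^i$. By (7) and the bound on $\|\xi_{k,v}\|$,
$$\eta^i_t(\sigma^j_t)=\delta_{ij},\qquad\sum_i\|\eta^i_t\|\le1.$$

### Replication

By the Brownian representation theorem, every local martingale starting at $0$ has the form $M=\sum_i\int h^i\,dW^i$ with $\int_0^1|h_t|_{\ell^2}^2\,dt<\infty$. Set
$$\varphi=\sum_ih^i\eta^i,\qquad
H^n_t=1_{\{|h_t|\le n\}}\sum_{i:\,k(i,t)\le n}h^i_t\eta^i_t .$$
The first series converges absolutely, and $\varphi(\sigma^i)=h^i$. Each $H^n$ is elementary, and $H^n\to\varphi$ pointwise in norm.

By (7), the process $\xi_{k,v}(S)-2^{-k}\xi_{k,v}(Y^k)$ is constant. Hence
$$H^n\cdot S=\sum_i\int1_{\{|h_t|\le n,\ k(i,t)\le n\}}h^i_t\,dW^i_t .$$
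By dominated convergence this tends to $M$ in the semimartingale topology. ∎

## 8. Proof of Theorem C

### Part (a)

The function $\Theta_0(u)=u\sqrt{\log(e+u)}$ is convex on $[0,\infty)$. We claim that
$$B=\Big\{y\in L^1[0,\bar T]:\int\Theta_0(|y|)\le1\Big\}$$
is tame in $L^1$.

Take a dyadic martingale in $B$. Its steps have $L^1$-norm at most $1$. Stop it when its energy first reaches $R\ge1$, so that $\mathcal E\le2R$, and call its terminal value $X$. Define
$$Z(u)=\sum_j\varepsilon_j\|v_j\|_1\operatorname{sgn}v_j(u).$$
Orthogonality of martingale differences gives
$$\mathbb E\int Z(u)X(u)\,du=\mathbb E\,\mathcal E.$$
The Azuma–Hoeffding exponential supermartingale gives $\mathbb Ee^{\lambda Z(u)}\le e^{\lambda^2R}$ for all real $\lambda$. Averaging over a centred Gaussian $\lambda$ of variance $1/(4R)$ yields
$$\mathbb E\exp\big(Z(u)^2/(8R)\big)\le\sqrt2.$$

For $a,b\ge0$ we have $ab\le\Theta_0(a)+e^{2b^2}$. Indeed, either $b\le\sqrt{\log(e+a)}$ or $a\le e^{b^2}$. Taking $a=|X(u)|$ and $b=|Z(u)|/(4\sqrt R)$, we obtain
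$$\mathbb E\,\mathcal E\le4\sqrt R\,(1+\sqrt2\,\bar T).$$
For large $R$, Markov's inequality gives $\mathbb P(\mathcal E\ge R)\le1/2$ for every dyadic martingale in $B$. Lemma 2(d) proves the claim.

Let $K$ be the closure in $C[0,\bar T]$ of the absolutely continuous $x$ with $|x(0)|\le1$ and $x'\in B$. Since $\|x\|\le|x(0)|+\|x'\|_1$, the set $K$ is tame. From $S_t(0)=1$, $S_t'=-f(t,\cdot)S_t$ and convexity of $\Theta_0$, we get
$$|S_t|_K\le\|S_t\|(1+\rho_t)\le e^{\rho_t}(1+\rho_t).$$
So Theorem A applies in the first two cases. In the third case, $\sup_t|S_t|_K<\infty$ a.s. A continuous $S$ stopped on leaving the closed set $RK$ remains in that set, so $|S|_K$ is locally bounded.

### Part (b)

Replacing $\Theta(u)$ by $\Theta(u)+u$, assume $\Theta(u)\ge u$. Let $K$ consist of the absolutely continuous nonincreasing functions $x$ on $[0,2]$ with
$$x=1\text{ on }[0,1],\qquad x(2)\ge\tfrac12,\qquad\int\Theta(2|x'|)\le1.$$
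By Jensen's inequality, $K$ contains all countable convex combinations of its elements. The forward curve $f=-x'/x$ of any $x\in K$ satisfies $f\ge0$ and $\int\Theta(f)\le1$.

*Martingales of large energy.* Fix an interval $I_0\subset[1,2]$. For large $u$ put
$$\theta=\Theta(u)/u,\qquad n=\lfloor\log_2(u|I_0|)\rfloor.$$
Let $I_j$ be a randomly chosen half of $I_{j-1}$, and set
$$X_j(T)=1-\frac1{2\theta}\,\frac{|I_j\cap[0,T]|}{|I_j|},\qquad0\le j\le n.$$
On $I_j$ we have $2|X_j'|=1/(\theta|I_j|)\le u$. Since $\Theta(w)\le\theta w$ for $w\le u$, it follows that $X_j\in K$.

This is a dyadic martingale whose steps are tents of height $1/(4\theta)$ supported in $I_0$. Its energy is $n/(16\theta^2)$. By the assumption on $\Theta$, this can be made arbitrarily large.

*The market.* Use disjoint intervals to construct such martingales $X^k$ with energy at least $4^k$, and put $a_k=2^k$. For each step $v$ choose $T\in J$ with $|v(T)|\ge\|v\|/2$, and set $\xi_{k,v}=\|v\|\delta_T/v(T)$. Then (7) holds and $\|\xi_{k,v}\|\le2$.

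Let $(w_i)$ be dense in the unit sphere of $\ell^2$. Carry out the embedding of Section 7, but drive the $i$th sequence of runs by the Brownian motion $\langle w_i,W\rangle$. The embedding did not use independence between different sequences.

The curves $\sigma^i_t$ in (9) now have norm $1$ and disjoint supports. Hence the volatility vector $\sum_i\sigma^i_t(T)w_i$ of each bond has length at most $1$. The portfolio $\eta^i_t$ holds a single bond, has norm at most $2$, and has volatility vector $w_i$.

*Replication.* Every $h\in\ell^2$ has a representation
$$h=\sum_ic_i(h)w_i,\qquad\sum_i|c_i(h)|\le2|h|,$$
with Borel coefficients. To obtain it, subtract $|h|w_i$ for the first $i$ that leaves a remainder of norm at most $|h|/2$, and iterate.

The portfolio $\varphi_t=\sum_ic_i(h_t)\eta^i_t$ belongs to $\ell^1(J)$, has norm at most $4|h_t|$, and has volatility vector $h_t$. Truncate it as in Section 7. The truncated volatility vectors converge to $h_t$ and have length at most $2|h_t|$. So the gains converge to $\int\langle h,dW\rangle$. ∎

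## 9. Proof of Theorem D

### Part (a)

Use Section 5 with $A_t=t$, $F_t=\nu$ and
$$g_t(x)(T)=S_{t-}(T)\Big(\exp\Big(-\int_0^T\gamma(t,x,u)\,du\Big)-1\Big).$$
The integrals of [BZ] also have jumps $\varphi_t(\Delta S_t)$. So under either definition of completeness, Lemma 5(a) holds for $\psi_t\in L^2\cap L^\infty$. Parts (b) and (c) of that lemma used only this case. Moreover, $\int\|\gamma(t,x,\cdot)\|_1\,\nu(dx)<\infty$ implies $\int(\|g_t\|^2\wedge1)\,d\nu<\infty$.

We show that the closed convex set
$$K=\{y\in C[0,1]:|y(0)|+\operatorname{Var}y\le1\}$$
has the two-averages property. Every $y\in K$ is pointwise a probability mixture of $0$ and the functions $\pm1_{[s,1]}$. For $n$ functions of this special form, order the thresholds $s$. Doob's inequality then bounds the expected supremum of their randomly signed sum by $2\sqrt n$. By Jensen's inequality the same bound holds for $n$ elements of $K$.

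Consequently, for $b_1,\ldots,b_{2n}\in K$,
$$\mathbb E\Big\|\frac1n\sum_{i\le n}\varepsilon_i(b_{2i}-b_{2i-1})\Big\|\le\frac4{\sqrt n}.$$
Each choice of signs gives a difference of two averages over disjoint sets. This proves the property.

By Lemma 5, for a.e. $(\omega,t)$ and every integer $R'$, the restriction of $\nu$ to $\{g_t\in R'K\}$ is carried by a finite set. For fixed $(\omega,t)$, a bound on $\|\gamma(t,x,\cdot)\|_1$ bounds the variation of $g_t(x)$. This gives the first assertion.

If the forward rates are nonnegative, $S_t$ and $S_{t-}$ are nonincreasing, nonnegative and equal to $1$ at $T=0$. All jumps then lie in $2K$, so $g_t\in2K$ $\nu$-a.e. This gives the second assertion.

### Part (b)

Here $dS=\int g\,d(\mu-\nu\,dt)$, with
$$g_t(\lambda)(T)=S_{t-}(T)\big(e^{\lambda(T-t)^+}-1\big).$$
We have $|f|\le C+Z_1$, and $Z_1$ has all exponential moments. The filtration does not have finite multiplicity. Theorem C(a) therefore excludes $L^p$-completeness for $p<\infty$.

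*Suppose $\sum1/\lambda=\infty$* and the market is complete. Fix $\lambda_0\in\Lambda$ and apply Lemma 5(a) to $\psi=1_{\{\lambda_0\}}$. For some $(\omega,t)$ we get a measure $\varphi$ with $\varphi(g_t(\lambda))=\psi(\lambda)$ for all $\lambda\in\Lambda$.

Push $S_{t-}\varphi$ forward under $T\mapsto e^{(T-t)^+}$, and subtract its total mass times $\delta_1$. The resulting measure on $[1,e]$ annihilates $1$ and $z^\lambda$ for $\lambda\in\Lambda\setminus\{\lambda_0\}$, but not $z^{\lambda_0}$. By Müntz's theorem the annihilated functions span a dense subspace of $C[0,e]$. This is a contradiction.

*Suppose $\sum1/\lambda<\infty$.* We use the following theorem of Fattorini and Russell [FR]. Let $(\lambda_n)$ be positive and uniformly separated, with $\sum1/\lambda_n<\infty$. For all $b,\epsilon>0$, the functions $e^{-\lambda_ns}$ have a biorthogonal family in $L^2(0,b)$ with norms at most $C_{b,\epsilon}e^{\epsilon\lambda_n}$.

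Apply this to $\{1\}\cup(\Lambda+1)$ and multiply the resulting functions by $e^{-s}$. We obtain functions $q^b_\lambda$, $\lambda\in\Lambda$, with
$$\int_0^bq^b_\lambda(s)e^{-\kappa s}\,ds=\delta_{\lambda\kappa}\quad(\kappa\in\Lambda\cup\{0\}),\qquad\|q^b_\lambda\|_2\le C_be^{b\lambda/2}.$$

Every bounded martingale has the form $M_0+\psi*(\mu-\nu\,dt)$ with $\psi$ bounded and predictable. For $t<1$ let $b$ be the largest number $2^{-j}\le1-t$, and define
$$w_t(u)=\sum_{\lambda\in\Lambda}\psi_t(\lambda)e^{-\lambda b}q^b_\lambda(b-u),\qquad0\le u\le b.$$
The series converges absolutely in $L^2(0,b)$. Biorthogonality gives
$$\int_0^bw_t(u)(e^{\lambda u}-1)\,du=\psi_t(\lambda)\qquad(\lambda\in\Lambda).$$
Thus the predictable measure-valued portfolio
$$\varphi_t(dT)=1_{[t,t+b]}(T)\,\frac{w_t(T-t)}{S_{t-}(T)}\,dT$$
satisfies $\varphi_t(g_t(\lambda))=\psi_t(\lambda)$. By Remark 1, $M-M_0$ is a gain. ∎
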